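\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}

\DeclareMathOperator{\tr}{tr}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathscr A}
\newcommand\cS{\mathscr S}
\newcommand\cP{\mathcal P}
\newcommand\vph{\varphi}
\newcommand\ve{\varepsilon}
\newcommand\hf{\tfrac12}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\begin{document}
\title{An exact formula for the number of Ekedahl-Oort strata meeting the supersingular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an exact formula, valid for every $g$, for the number $N_g$ of Ekedahl-Oort strata of $\cA_g$ that meet the supersingular locus.
We deduce an asymptotic expansion of $2^{g-1}-N_g$ to all orders.
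Its leading term is $2^g\Phi(\log_2g)/g$, where $\Phi$ is an explicit non-constant periodic function with mean $1/\log2$.
\end{abstract}

\section{Introduction}
Fix a prime $p$.
We write $\cA_g$ for the moduli space over $\overline\F_p$ of $g$-dimensional principally polarized abelian varieties, and $\cS_g$ for its supersingular locus.
Oort \cite{Oort01} decomposed $\cA_g$ into $2^g$ {\it Ekedahl-Oort strata}, according to the isomorphism type of the $p$-torsion.
This paper determines the number $N_g$ of strata that meet $\cS_g$.

Only the $2^{g-1}$ strata of $p$-rank $0$ can meet $\cS_g$, so we set
$$D_g=2^{g-1}-N_g.$$
The strata meeting $\cS_g$ are listed in \cite{ST24} for $g=3,4$ and in \cite{GLP} for $g=5$.
Criteria for arbitrary $g$ were found independently by Shimada \cite{Shimada26} and, for odd $p$, by Muller \cite{Muller26}.
Both rest on Schremmer's non-emptiness theorem for basic affine Deligne-Lusztig varieties.
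Shimada proved that $D_g=o(2^g)$, so that $N_{g+1}/N_g\to2$, and computed $N_g$ for $g\leq38$.
Muller proved upper and lower bounds which give $D_g=\Theta(2^g/g)$.

To state our formula, we call a pair of integers $0<k<n$ a {\it fraction} and write it as $\frac kn$.
We regard $\frac13$ and $\frac26$ as different fractions, but we compare fractions by their values.
A {\it string} is a finite, possibly empty, sequence $w=(f_1,\ldots,f_l)$ of fractions.
Its {\it weight} $|w|$ is the sum of the denominators.
For $1\leq j\leq l$, put $\lambda_j=\max(f_1,\ldots,f_j)$.
We say that $w$ {\it splits at $j$} if $\lambda_j<\hf$ and $f_{j+1},\ldots,f_l$ all lie in the interval
\begin{align}\label{split}
\begin{cases}
[\lambda_j,1-\lambda_j]&\text{if $j=1$ and $f_1$ is in lowest terms},\\
(\lambda_j,1-\lambda_j)&\text{otherwise}.
\end{cases}
\end{align}

\begin{theo}[Theorem \ref{exact}]
For every $g\geq1$, the number $N_g$ equals the number of strings of weight at most $g$ that split nowhere.
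\end{theo}

For example, there are $16$ strings of weight at most $5$.
Those that split somewhere are $(\frac13)$, $(\frac14)$, $(\frac15)$, $(\frac25)$ and $(\frac13,\frac12)$, so $N_5=11$.
Theorem \ref{exact} also gives a recursion over Farey fractions which computes $N_g$ in $O(g^6)$ arithmetic operations.

The formula determines the asymptotic behavior of $N_g$ to all orders.
Define positive functions of period $1$ by
$$\Phi(t)=\sum_{m\in\Z}2^{t-m}\exp(-2^{t-m}),\qquad\Psi(t)=\sum_{m\in\Z}4^{t-m}\exp(-2^{t-m}).$$

\begin{theo}[Theorem \ref{asymptotic} and Corollary \ref{consequences}]
There are real analytic functions $\Phi_{j,i}$ of period $1$, with $\Phi_{1,0}=\Phi$, such that for every $d\geq1$,
$$\frac{2^{g-1}-N_g}{2^g}=\sum_{j=1}^d\sum_{i=0}^{j-1}\Phi_{j,i}(\log_2g)\frac{(\log_2g)^i}{g^j}+O\left(\frac{(\log g)^d}{g^{d+1}}\right).$$
Moreover,
$$\frac{N_{g+1}}{N_g}=2+\frac{4\Psi(\log_2g)}{g^2}+O\left(\frac{\log g}{g^3}\right).$$
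\end{theo}

We have $|\Phi(t)\log2-1|<10^{-5}$, so for large $g$ the proportion of $p$-rank $0$ strata that miss $\cS_g$ is very close to $2/(g\log2)$.
However, $\Phi$ is not constant, and $gD_g/2^g$ has no limit.
We also deduce that $N_g$ satisfies no linear recurrence with polynomial coefficients.
In particular, its generating function is not algebraic.

The proof has three steps.
We attach an interval of slopes to each cyclic word of a stratum, and turn Shimada's criterion into a connectedness condition on the union of these intervals (Proposition \ref{interval criterion}).
We then count the multisets of cyclic words with slopes in a given interval (Lemma \ref{zeta}), which leads to the exact formula.
Finally, we extract the coefficients of the resulting generating function.

Several of the tools are classical.
We use the Gessel-Reutenauer bijection \cite{GR93}, a variant of which appears in \cite{Shimada26}, and the ordering of Sturmian sequences \cite{BS94,Lothaire02}.
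Lemma \ref{zeta} is a computation of a kneading determinant in the manner of \cite{MT88}, and is closely related to the entropy bounds in terms of rotation intervals in \cite{ALMT89}.
The analysis of poles in \S\ref{estimating} follows a method familiar from longest run problems \cite{Knuth78}.
Similar oscillations occur for compositions whose first part is maximal \cite{KR05}, which are the objects Muller compares with $D_g$.

\section{Preliminaries}
\subsection{Notation}
Let $\Sigma$ be the space of sequences $x=x_1x_2\cdots$ with $x_n\in\{0,1\}$, with the lexicographic order and the product topology.
We write $Tx=x_2x_3\cdots$ and $h_n(x)=x_1+\cdots+x_n$.
Exchanging $0$ and $1$ gives an order-reversing involution $x\mapsto\bar x$.
For a finite word $v$, we write $v^\infty=vv\cdots$.

A {\it cycle} is the $T$-orbit $\gamma$ of a periodic sequence.
Its size $|\gamma|$ is its number of points.
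The {\it constant} cycles are $\{0^\infty\}$ and $\{1^\infty\}$.
For $x\in\gamma$, let $u(x)$ be the unique letter with $u(x)x\in\gamma$.
All multisets are finite, and the size of a multiset $M$ of cycles is the sum of the sizes of its members.
We call $M$ {\it symmetric} if $\overline M=M$.
Its size is then even.

We denote the reduced denominator of $r\in\Q$ by $q(r)$, and the coefficient of $z^n$ in a power series $F$ by $[z^n]F$.
For an interval $I\subseteq(0,1)$, set
$$\delta_I(z)=\sum_{n\geq2}\sharp\{k\in\Z\mid k/n\in I\}\,z^n.$$
Then $1/(1-\delta_I)$ counts the strings with all entries in $I$ by weight.

\subsection{Ekedahl-Oort Strata and Cycles}
The strata are indexed by $\nu\in\{0,1\}^g$: the stratum $EO_\nu$ has elementary sequence $\vph(i)=\nu(1)+\cdots+\nu(i)$.
It has $p$-rank $0$ exactly when $\nu(1)=0$.
Let $y_\nu$ be the linear automorphism of $\R^g$ that sends the standard basis vector $e_i$ to $e_{\vph(i)}$ if $\nu(i)=1$, and to $-e_{g+1-i+\vph(i)}$ if $\nu(i)=0$.
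Let $C_\nu$ be the set of $v\in\R^g$ such that $y_\nu v=v$ and
\begin{align}\label{cone}
v_i\geq0\ \text{ if }\nu(i)=1,\qquad v_i\geq v_j\ \text{ if }i<j,\ \nu(i)=1,\ \nu(j)=0.
\end{align}
The following result is our geometric input; see also \cite[Theorem 1.7]{Muller26}.

\begin{theo}[{\cite[Proposition 3.1]{Shimada26}}]\label{cone criterion}
The stratum $EO_\nu$ meets $\cS_g$ if and only if $\vph(\lceil g/2\rceil)=0$ or $C_\nu=\{0\}$.
\end{theo}

We next recall the bijection of \cite{GR93} in the form we need.
Let $M$ be a multiset of cycles of size $n$.
List its points with multiplicity as $x^1\leq\cdots\leq x^n$, and put $u_i=u(x^i)$.
Let $y\in\mathfrak S_n$ be the permutation such that $y(i)<y(j)$ if and only if $(u_i,i)<(u_j,j)$ lexicographically.

\begin{lemm}\label{GR}
The map $M\mapsto(u_1,\ldots,u_n)$ is a bijection onto $\{0,1\}^n$, and $x^{y(i)}=u_ix^i$.
The map $i\mapsto x^i$ sends each orbit of $y$ bijectively onto a cycle, and so identifies the orbits of $y$ with the members of $M$, counted with multiplicity.
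\end{lemm}
\begin{proof}
The sequences $u_ix^i$ are again the points of $M$, and $y$ sorts them.
Hence $x^{y(i)}=u_ix^i$.
This gives $x^i=u_{y^{-1}(i)}u_{y^{-2}(i)}\cdots$, so the map is injective.
Since $T^n$ has $2^n$ fixed points, we have $\prod_\gamma(1-z^{|\gamma|})^{-1}=(1-2z)^{-1}$.
Thus there are $2^n$ multisets of size $n$, and the map is bijective.
Finally, for $x\in\gamma$, the permutation $y$ maps $\{i\mid x^i=x\}$ increasingly onto $\{i\mid x^i=u(x)x\}$.
Hence $y^{|\gamma|}$ is the identity on these sets.
\end{proof}

The word of $\overline M$ is $(1-u_n,\ldots,1-u_1)$.
We therefore obtain a bijection $\nu\mapsto M_\nu$ from $\{0,1\}^g$ to the symmetric multisets of size $2g$ by setting
$$u_i=1-\nu(i),\qquad u_{2g+1-i}=\nu(i)\qquad(1\leq i\leq g).$$
For $M_\nu$, we have $x^{2g+1-i}=\overline{x^i}$, and $y$ commutes with $i\mapsto2g+1-i$.
For $i\leq g$,
\begin{align}\label{y}
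y(i)=\vph(i)\ \text{ if }\nu(i)=1,\qquad y(i)=g+i-\vph(i)\ \text{ if }\nu(i)=0.
\end{align}
Since $u_1x^1\geq x^1$, we have $u_1=0$ if and only if $x^1=0^\infty$.
Thus $EO_\nu$ has $p$-rank $0$ exactly when $M_\nu$ contains no constant cycle.

\subsection{Slopes}
For $0<\alpha<1$, define $c_\alpha^-\leq c_\alpha^+$ in $\Sigma$ by
$$h_n(c_\alpha^-)=\lceil(n+1)\alpha\rceil-1,\qquad h_n(c_\alpha^+)=\lfloor(n+1)\alpha\rfloor.$$
Then $\overline{c_\alpha^+}=c_{1-\alpha}^-$, and $c_\alpha^+<c_\beta^-$ for $\alpha<\beta$.
The sequence $c_\beta^-$ tends to $c_\alpha^-$ as $\beta\uparrow\alpha$ and to $c_\alpha^+$ as $\beta\downarrow\alpha$.
It tends to $0^\infty$ as $\beta\to0$ and to $1^\infty$ as $\beta\to1$.
Hence every $x\neq0^\infty,1^\infty$ lies in $[c_\alpha^-,c_\alpha^+]$ for a unique $\alpha$, namely $\alpha=\sup\{\beta\mid c_\beta^-\leq x\}$.
We denote this number by $\rho(x)$.
The function $\rho$ is non-decreasing and satisfies $\rho(\bar x)=1-\rho(x)$.
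If $x$ is periodic, then $\rho(x)$ is rational, because $c_\alpha^-=c_\alpha^+$ is not periodic for irrational $\alpha$.

For a non-constant cycle $\gamma$, write $\min\gamma=0\,a(\gamma)$ and $\max\gamma=1\,b(\gamma)$.
Thus $a(\gamma)$ is the smallest $x\in\gamma$ with $u(x)=0$, and $b(\gamma)$ is the largest $x\in\gamma$ with $u(x)=1$.
Set
$$\lambda^-(\gamma)=\rho(a(\gamma)),\qquad\lambda^+(\gamma)=\rho(b(\gamma)),\qquad J(\gamma)=[\lambda^-(\gamma),\lambda^+(\gamma)].$$
We have $\lambda^-(\bar\gamma)=1-\lambda^+(\gamma)$.

Let $r\in(0,1)$ be rational, and put $q=q(r)$.
The $q$ sequences given by $h_n=\lfloor nr+j/q\rfloor$ for $0\leq j<q$ increase strictly with $j$ and form a cycle $\chi_r$, called a {\it Christoffel cycle}.
Its extreme points are $0c_r^+$ and $1c_r^-$, so
$$a(\chi_r)=c_r^+,\qquad b(\chi_r)=c_r^-,\qquad J(\chi_r)=\{r\},\qquad\overline{\chi_r}=\chi_{1-r}.$$

\section{Proof of the Main Theorems}
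\subsection{A Connectedness Criterion}

\begin{lemm}\label{compare}
Let $\gamma$ and $\gamma'$ be non-constant cycles.
\begin{enumerate}[(i)]
\item We have $\lambda^-(\gamma)\leq\lambda^+(\gamma)$.
\item We have $a(\gamma)<b(\gamma')$ if and only if either $\lambda^-(\gamma)<\lambda^+(\gamma')$, or $\lambda^-(\gamma)=\lambda^+(\gamma')$ and neither cycle is a Christoffel cycle.
\end{enumerate}
\end{lemm}
\begin{proof}
(i) Let $\theta$ be the frequency of the letter $1$ in the points of $\gamma$, and let $0<\alpha<\lambda^-(\gamma)$.
Every $x\in\gamma$ satisfies $x>0c_\alpha^+$.
At the first position $n$ where the two sequences differ, we have $h_n(x)=\lfloor n\alpha\rfloor+1>n\alpha$.
Removing such prefixes repeatedly shows that $\theta\geq\alpha$.
Hence $\lambda^-(\gamma)\leq\theta$.
The same argument for $\bar\gamma$ gives $\theta\leq\lambda^+(\gamma)$.

(ii) Since $\rho$ is non-decreasing, we may assume that $\lambda^-(\gamma)=\lambda^+(\gamma')=r$.
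Then $a(\gamma)$ and $b(\gamma')$ lie in $[c_r^-,c_r^+]$.
If one of the cycles is a Christoffel cycle, then it is $\chi_r$, and $a(\gamma)\geq b(\gamma')$.

Suppose that neither is, and put $q=q(r)$.
The sequences $c_r^\pm$ have period $q$, and their sums $h_n$ differ exactly when $q\mid n+1$.
Hence $c_r^-=(v01)^\infty$ and $c_r^+=(v10)^\infty$ for a word $v$ of length $q-2$.
In particular, $a(\gamma)$ begins with $v$.
If it begins with $v1$, then $x=\min\gamma$ satisfies $x=0v1\,T^qx\geq0v1\,x$.
Iterating gives $x\geq(0v1)^\infty=0c_r^+$, so $a(\gamma)=c_r^+$ and $\gamma=\chi_r$, a contradiction.
Thus $a(\gamma)$ begins with $v0$.
By symmetry, $b(\gamma')$ begins with $v1$.
\end{proof}

For a symmetric multiset $M$ of non-constant cycles, set
$$U(M)=\{\hf\}\cup\bigcup_{\gamma\in M}J(\gamma),\qquad\lambda(M)=\min U(M).$$
The set $U(M)$ is closed and stable under $t\mapsto1-t$.
We call $M$ {\it connected} if $U(M)$ is an interval.

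\begin{prop}\label{interval criterion}
Suppose that $\nu(1)=0$, and put $M=M_\nu$ and $\lambda=\lambda(M)$.
Then $EO_\nu$ meets $\cS_g$ if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\lambda=\hf$.
\item $\lambda<\hf$, the multiset $M$ is connected, and $\chi_\lambda\notin M$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $k=\lceil g/2\rceil$ and $c=c_{1/2}^-=(01)^\infty$.
We first show that $\vph(k)=0$ is equivalent to $\lambda=\hf$.
The latter condition means that $x^i\geq c$ whenever $u_i=0$.

Suppose that $\vph(k)=0$.
By \eqref{y}, we have $x^{g+k}=1x^k$, so
$$x^{k+1}\geq x^{g+1-k}=0\overline{x^k}\geq0\overline{x^{k+1}}.$$
The map $x\mapsto0\bar x$ is decreasing and fixes $c$, so $x^{k+1}\geq c$.
Since $u_i=0$ implies $i>k$, we get $\lambda=\hf$.
Conversely, suppose that $\lambda=\hf$, and let $l$ be the number of $i$ with $x^i\leq c$.
Exactly $g$ points begin with $0$, so $l\leq g$.
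Since $u(c)=1$, we have $u_1=\cdots=u_l=1$, that is, $\vph(l)=0$.
The map $x\mapsto\overline{Tx}$ permutes the points of $M$, preserving multiplicities, and it sends $x^{l+1},\ldots,x^g$ to points below $c$.
Hence $g-l\leq l$, so $k\leq l$ and $\vph(k)=0$.

Now assume that $\lambda<\hf$.
By Theorem \ref{cone criterion}, it remains to show that (ii) is equivalent to $C_\nu=\{0\}$.
Extend $v\in\R^g$ to $\R^{2g}$ by $v_{2g+1-i}=-v_i$.
By \eqref{y}, the equation $y_\nu v=v$ says that $v$ is constant on the orbits of $y$.
The inequalities \eqref{cone} are equivalent to
$$v_i\geq v_j\quad\text{whenever }1\leq i<j\leq2g,\ u_i=0,\ u_j=1.$$
Indeed, the cases $j\leq g$ and $i>g$ both give the second family in \eqref{cone}.
The case $i\leq g<j$ gives $v_i+v_{i'}\geq0$ for all $i,i'$ with $\nu(i)=\nu(i')=1$, which is equivalent to the first family.
When $u_i\neq u_j$, we have $i<j$ if and only if $x^i<x^j$.
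So Lemma \ref{GR} identifies $C_\nu$ with the set of real functions $f$ on the members of $M$ such that
\begin{align}\label{f}
f(\gamma^*)=-f(\gamma),\qquad f(\gamma)\geq f(\gamma')\ \text{ whenever }a(\gamma)<b(\gamma').
\end{align}
Here repeated copies of a cycle count as different members, and $\gamma^*$ is the copy of $\bar\gamma$ obtained from $\gamma$ by $i\mapsto2g+1-i$.

Suppose that $M$ is not connected, and choose $\alpha\in(\lambda,\hf)\setminus U(M)$.
Let $f(\gamma)$ be $1$, $0$ or $-1$ according as $J(\gamma)$ lies in $(0,\alpha)$, $(\alpha,1-\alpha)$ or $(1-\alpha,1)$.
By Lemma \ref{compare}, this is a nonzero solution of \eqref{f}.

Suppose that $\chi_\lambda\in M$.
Let $f$ be $1$ on the copies of $\chi_\lambda$, $-1$ on the copies of $\chi_{1-\lambda}$, and $0$ elsewhere.
If $a(\gamma)<b(\gamma')$, then $\gamma\neq\chi_{1-\lambda}$ and $\gamma'\neq\chi_\lambda$ by Lemma \ref{compare}, so $f(\gamma)\geq0\geq f(\gamma')$.
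Again $f$ is a nonzero solution.

Finally, suppose that (ii) holds and that $f$ satisfies \eqref{f}.
Let $M'$ consist of the members of $M$ that are not Christoffel cycles.
The closed intervals $J(\gamma)$ with $\gamma\in M'$ cover all but finitely many points of $[\lambda,1-\lambda]$, and hence cover it.
If two of them meet, then $f$ takes the same value on the two members, by Lemma \ref{compare}.
So $f$ is constant on $M'$, and the constant is $0$ because $M'$ is stable under $*$.
Any other member is a copy of some $\chi_r$ with $\lambda<r<1-\lambda$.
Choose $\gamma,\gamma'\in M'$ with $\lambda^-(\gamma)=\lambda$ and $\lambda^+(\gamma')=1-\lambda$.
Then $0=f(\gamma)\geq f(\chi_r)\geq f(\gamma')=0$.
Thus $f=0$.
\end{proof}

\subsection{The Exact Formula}
For an interval $I\subseteq(0,1)$, consider the multisets of non-constant cycles $\gamma$ with $J(\gamma)\subseteq I$.
Let $Z_I(z)$ count them by size.
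If $I$ is nonempty and stable under $t\mapsto1-t$, let $S_I(z)$ count the symmetric ones by half their size.

\begin{lemm}\label{zeta}
We have
$$Z_I=\frac1{1-\delta_I},\qquad S_I=\frac1{(1-z)(1-\delta_I)}.$$
\end{lemm}
\begin{proof}
Fix $d\geq1$ and work modulo $z^{d+1}$.
Let $Q$ be the finite set of the numbers $\lambda^\pm(\gamma)$ with $|\gamma|\leq2d$.
It contains every rational $r\in(0,1)$ with $q(r)\leq2d$.
Both sides of each identity depend only on $I\cap Q$.
We may therefore assume that $I=(\alpha,\beta)$ with rational $0<\alpha<\beta<1$ outside $Q$, and that $\beta=1-\alpha$ for the second identity.
Then $q(\alpha),q(\beta)>2d$.

The set $F=\chi_\alpha\cup\chi_\beta$ is permuted by $T$.
Its minimum is $\xi=0c_\alpha^+$ and its maximum is $\xi'=1c_\beta^-$.
Let $X$ be the set of sequences whose orbit lies in $[\xi,\xi']$.
Since $\alpha,\beta\notin Q$, a cycle $\gamma$ with $|\gamma|\leq2d$ lies in $X$ if and only if it is non-constant and $J(\gamma)\subseteq I$.

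Form a directed graph whose vertices are the closed intervals $G=[x,x']$ between consecutive points of $F$.
For $\ve\in\{0,1\}$, draw an edge $G\to G'$ with label $\ve$ if $\ve G'\subseteq G$.
No point of $F$ lies strictly between the endpoints of an interval $\ve G'$, since $TF=F$.
A point $x\in X$ of period at most $2d$ has orbit disjoint from $F$.
Hence each $T^ix$ lies in a unique vertex $G_i$, and these vertices form a walk with labels $x_1,x_2,\ldots$.
Conversely, the label sequence $x$ of an infinite walk $G_0\to G_1\to\cdots$ satisfies $T^ix\in G_i$, because the $G_i$ are closed.

Let $V$ be the $\Q$-vector space on the vertices, and define $AG=\sum_{G\to G'}G'$.
For $n\leq d$, we have shown that
$$\tr A^n=\sharp\{x\in X\mid T^nx=x\}.$$
Hence $Z_I\equiv\det(1-zA)^{-1}$.
If $\beta=1-\alpha$, the involution $\iota G=\overline G$ commutes with $A$.
Continuing a walk from $G$ to $\overline G$ by its complement, we find in the same way that
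$$\tr(\iota A^n)=\sharp\{x\in X\mid T^nx=\bar x\}.$$
A symmetric multiset of size $2g$ in $X$ is the same as a multiset of periodic orbits of total size $g$ in $X/(x\sim\bar x)$.
On this quotient, $T^n$ has $\hf\tr((1+\iota)A^n)$ fixed points.
Hence $S_I\equiv\det(1-zA\mid V^+)^{-1}$, where $V^\pm$ are the $\pm1$-eigenspaces of $\iota$.

To compute these determinants, identify $V$ with the sum-zero subspace of $\Q^F$ by $[x,x']\mapsto e_{x'}-e_x$.
If $x_1=x'_1$, the successors of $[x,x']$ are the vertices in $[Tx,Tx']$.
Otherwise they are the vertices in $[Tx,\xi']$, with label $0$, and those in $[\xi,Tx']$, with label $1$.
So $A$ is the restriction to $V$ of the operator
$$\tilde Ae_x=Pe_x+x_1(e_{\xi'}-e_\xi),\qquad\text{where }Pe_x=e_{Tx}.$$
This operator acts as the identity on $\Q^F/V$, and it differs from $P$ by an operator of rank one.
Therefore
$$(1-z)\det(1-zA)=(1-z^{q(\alpha)})(1-z^{q(\beta)})\Bigl(1-\sum_{n\geq1}(\xi'_n-\xi_n)z^n\Bigr).$$
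For $n\geq1$, the number $h_n(\xi')-h_n(\xi)-1=\lceil n\beta\rceil-\lfloor n\alpha\rfloor-1$ is the coefficient of $z^n$ in $\delta_I$.
Dividing by $1-z$ thus gives $\det(1-zA)\equiv1-\delta_I$, which proves the first identity.

If $\beta=1-\alpha$, then $\iota$ is induced by $e_x\mapsto-e_{\bar x}$, and $e_{\xi'}-e_\xi\in V^+$.
Hence $A$ acts as $P$ on $V/V^+\cong V^-$.
The space $V^-$ consists of the vectors $\sum_{x\in\chi_\alpha}t_x(e_x+e_{\bar x})$ with $\sum t_x=0$, so
$$\det(1-zP\mid V^-)=\frac{1-z^{q(\alpha)}}{1-z}\equiv\frac1{1-z}.$$
Thus $\det(1-zA\mid V^+)\equiv(1-z)(1-\delta_I)$.
\end{proof}

\begin{theo}\label{exact}
For $g\geq1$, the number $N_g$ equals the number of strings of weight at most $g$ that split nowhere.

For $g\geq2$, let $r_1<\cdots<r_s=\hf$ be the rational numbers in $(0,\hf]$ with denominator at most $g$.
Define $B^{(s)},\ldots,B^{(1)}\in\Z[z]/(z^{g+1})$ successively by
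$$B^{(i)}=\frac1{(1-z)(1-\delta_{[r_i,1-r_i]})}-\sum_{j=i+1}^s\frac{B^{(j)}}{1-\delta_{[r_i,r_j)}}.$$
Then
$$N_g=[z^g]\Bigl(B^{(s)}+\sum_{i=1}^{s-1}(1-z^{q(r_i)})B^{(i)}\Bigr).$$
\end{theo}
\begin{proof}
In this proof, $r$ and $\alpha$ range over $\Q\cap(0,\hf]$.
Let $B_r(z)$ count the connected symmetric multisets $M$ with $\lambda(M)=r$ by half their size.
For $r<\hf$, adding or removing one copy each of $\chi_r$ and $\chi_{1-r}$ does not change $U(M)=[r,1-r]$.
So those $M$ that contain $\chi_r$ are counted by $z^{q(r)}B_r$.
With $N_0=1$, Proposition \ref{interval criterion} gives
\begin{align}\label{N}
\sum_{g\geq0}N_gz^g=B_{1/2}+\sum_{r<1/2}(1-z^{q(r)})B_r.
\end{align}

Let $M$ be any symmetric multiset of non-constant cycles with $\lambda(M)\geq\alpha$.
Let $[r,1-r]$ be the connected component of $\hf$ in $U(M)$.
Then $M$ consists of a connected symmetric multiset with $\lambda=r$, an arbitrary multiset of cycles with $J(\gamma)\subseteq[\alpha,r)$, and the complements of the latter cycles.
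Hence
\begin{align}\label{system}
S_{[\alpha,1-\alpha]}=\sum_{\alpha\leq r\leq1/2}Z_{[\alpha,r)}B_r\qquad\text{for all }\alpha.
\end{align}
Modulo any power of $z$, only finitely many $B_r$ are nonzero.
The system \eqref{system} has only one solution with this property.
Indeed, if two solutions differ modulo $z^d$, let $\alpha$ be the largest index at which they do.
Since $Z_\emptyset=1$, the equation for $\alpha$ gives a contradiction.

We now construct a solution from strings.
For $w=(f_1,\ldots,f_l)$, let $\mu(w)$ be the minimum of $\hf$ and all the numbers $f_i$ and $1-f_i$.
Say that $w$ {\it splits strictly at $j$} if $\lambda_j<\mu(f_{j+1},\ldots,f_l)$.
This is the notion of splitting obtained by always using the open interval in \eqref{split}.
Let $W_r$ be the set of strings with $\mu(w)=r$ that split strictly nowhere.

Suppose that $w=w'w''$ and that every entry of $w'$ is at most $\mu(w'')$.
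Then the strict splittings of $w$ at positions inside $w''$ are exactly the strict splittings of $w''$.
Now cut any string $w$ at its last strict splitting, or at the beginning if there is none.
By the observation just made, this gives the unique factorization $w=w'w''$ such that, for some $r$, we have $w''\in W_r$ and all entries of $w'$ are less than $r$.
By Lemma \ref{zeta}, the series $(1-z)^{-1}\sum_{w\in W_r}z^{|w|}$ therefore solve \eqref{system}.
By uniqueness,
\begin{align}\label{B}
B_r=\frac1{1-z}\sum_{w\in W_r}z^{|w|}.
\end{align}

No string in $W_{1/2}$ splits.
For $r<\hf$, a string in $W_r$ can split only at $1$.
It does so if and only if $f_1$ is $r$ in lowest terms.
By the same observation, these strings are precisely the elements of $W_r$ with this fraction prepended.
Hence \eqref{N} and \eqref{B} show that $\sum N_gz^g$ is $(1-z)^{-1}$ times the generating function of the strings that split nowhere.
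This is the first assertion.

By \eqref{B}, the series $B_r$ is divisible by $z^{q(r)}$ for $r<\hf$.
The second assertion follows by reducing \eqref{N} and \eqref{system} modulo $z^{g+1}$.
\end{proof}

Since $s=O(g^2)$, the recursion involves $O(g^4)$ operations on truncated power series, each of which takes $O(g^2)$ operations on integers.

\subsection{The Asymptotic Expansion of $D_g$}\label{estimating}
Since $\delta_{(0,1)}=z^2/(1-z)^2$, there are $2^{g-1}$ strings of weight at most $g$.
By Theorem \ref{exact}, $D_g$ counts those that split somewhere.

Call a nonempty string {\it prime} if it splits at its last position and nowhere else.
For a prime string $w$, let $I(w)$ be the interval \eqref{split} at the last position.
Suppose that a string splits at $j$, and let $i<j$.
Then it splits at $i$ if and only if its prefix of length $j$ does, because $\lambda_i\leq\lambda_j$.
Cutting at the first splitting therefore gives
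\begin{align}\label{D}
\sum_{g\geq1}D_gz^g=\sum_{w\text{ prime}}z^{|w|}S_{I(w)}(z).
\end{align}

Let $K(w)$ be the sum of the numerators of $w$.
For $m\geq0$, let $w[m]$ be obtained by replacing each entry $\frac kn$ by $\frac k{n+mk}$.
This adds $m$ to the reciprocal of each entry and $mK(w)$ to the weight.
For a string with all entries below $\hf$, being prime depends only on the relative order of the entries and on whether the first is in lowest terms.
Hence the prime strings are, without repetition, the strings $w[m]$ with $m\geq0$ and $w\in\cP$.
Here $\cP$ is the set of prime strings whose largest entry lies in $[\frac13,\hf)$.

Let $w\in\cP$ and $I=I(w)$.
For $k\geq1$, let $n_k$ be the least $n$ such that $\frac kn$ lies to the left of $I$.
Then $2k<n_k\leq3k+1$.
The corresponding number for $I(w[m])$ is $n_k+mk$, so
\begin{align}\label{denominator}
(1-z)^2(1-\delta_{I(w[m])})=1-2z+z^mH_I(z,z^m),
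\end{align}
where
$$H_I(z,y)=2(1-z)\sum_{k\geq1}z^{n_k}y^{k-1}$$
is holomorphic for $|z|,|y|<1$.
Set
$$R_{K,I}(z)=(1-z)\sum_{\substack{w\in\cP\\K(w)=K,\ I(w)=I}}z^{|w|},\qquad
F_{K,I,m}(z)=\frac{R_{K,I}(z)z^{mK}}{1-2z+z^mH_I(z,z^m)}.$$
Each $F_{K,I,m}$ is a sum of terms of \eqref{D}, so it has non-negative coefficients, and
\begin{align}\label{sum}
D_g=\sum_{K\geq1}\sum_I\sum_{m\geq0}[z^g]F_{K,I,m}.
\end{align}
For each $K$, only finitely many $I$ occur, since the left endpoint of $I$ is at least $\frac13$ and has numerator at most $K$.
The fractions below $\hf$ with numerator $k$ are counted by $z^{2k+1}/(1-z)$.
Summing over the compositions of $K$, we get
\begin{align}\label{majorant}
\sum_{w\in\cP,\ K(w)=K}t^{|w|}\leq t\left(\frac{t^2}{1-t}\right)^K\qquad(0<t<1).
\end{align}
In particular, $R_{K,I}$ is holomorphic for $|z|<1$.

\begin{lemm}\label{upper}
For all $g,K\geq1$ and $m\geq0$, we have
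$$2^{-g}\sum_I[z^g]F_{K,I,m}\leq2\left(\tfrac23\right)^K2^{-mK}\exp(-2^{-m-5}g).$$
\end{lemm}
\begin{proof}
Put $\kappa=2^{-m-4}$ and $t=(1+\kappa)/2$.
Let $w\in\cP$, and write $\delta=\delta_{I(w[m])}$.
Since $n_1\leq4$, equation \eqref{denominator} gives
$$(1-t)^2(1-\delta(t))\geq-\kappa+\kappa(1-\kappa)(1+\kappa)^{m+4}\geq0.$$
So $\delta(t)\leq1$.
The series $Z=1/(1-\delta)$ satisfies $Z=1+\delta Z$, so $[z^n]Z\leq t^{-n}$ by induction on $n$.
Hence $[z^n]S_{I(w[m])}\leq t^{-n}/(1-t)$.
By \eqref{majorant},
$$\sum_I[z^g]F_{K,I,m}\leq\frac t{1-t}\,t^{-g}\left(\frac{t^{m+2}}{1-t}\right)^K.$$
Now $t/(1-t)\leq2$ and $t^{-g}\leq2^ge^{-\kappa g/2}$.
Since $(m+2)\kappa\leq\frac18$, we also have $2^mt^{m+2}/(1-t)\leq\frac8{15}e^{1/8}<\frac23$.
\end{proof}

\begin{lemm}\label{pole}
Fix $K$ and $I$.
There are functions $\sigma$ and $\omega$, holomorphic near the origin of $\mathbb C^2$ and with real Taylor coefficients, such that $\sigma(0,0)=2^{-n_1}$, $\omega(0,0)=R_{K,I}(\hf)$, and
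$$2^{-g}[z^g]F_{K,I,m}=\ve^K\omega(\ve,\eta)e^{-g\ve\sigma(\ve,\eta)}+O\left((\tfrac34)^m(\tfrac23)^g\right)$$
uniformly for all $g$ and all sufficiently large $m$.
Here $\ve=2^{-m}$ and $\eta=m2^{-m}$.
\end{lemm}
\begin{proof}
Write $H=H_I$ and $R=R_{K,I}$, and let $\Delta_m(z)$ be the right side of \eqref{denominator}.
On $|z|\leq\frac34$, we have $\Delta_m(z)=1-2z+O((\frac34)^m)$.
By Rouch\'e's theorem, for large $m$ it has exactly one zero $z_m$ in this disk, and this zero is simple.
Integrating $F_{K,I,m}(z)z^{-g-1}$ over $|z|=\frac34$ gives
\begin{align}\label{residue}
[z^g]F_{K,I,m}=\frac{R(z_m)z_m^{mK}}{-z_m\Delta_m'(z_m)}\,z_m^{-g}+O\left((\tfrac34)^{m-g}\right).
\end{align}

Put $z=\hf e^{\ve\sigma}$, so that $y=z^m=\ve e^{\eta\sigma}$.
The equation $\Delta_m(z)=0$ becomes
$$\frac{e^{\ve\sigma}-1}\ve=e^{\eta\sigma}H\left(\hf e^{\ve\sigma},\ve e^{\eta\sigma}\right).$$
Regard $\ve$ and $\eta$ as independent variables.
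At $\ve=\eta=0$, the equation reads $\sigma=H(\hf,0)=2^{-n_1}$.
By the implicit function theorem, it has a holomorphic solution $\sigma(\ve,\eta)$ near the origin.
For large $m$, this solution gives the zero $z_m$.
Since $my=\eta e^{\eta\sigma}$, the quantity
$$-z\Delta_m'(z)=2z-zy\,\partial_zH-my(H+y\,\partial_yH)$$
at $z=z_m$ is given by a holomorphic function of $(\ve,\eta)$ with value $1$ at the origin.
Let $\omega$ be $R(\hf e^{\ve\sigma})e^{K\eta\sigma}$ divided by this function.
Then \eqref{residue} is the required formula.
\end{proof}

We also use the following identity.
Let $j\geq1$ and $b\geq0$ be integers, let $\theta>0$, and let $P$ be a real polynomial.
With $t=\log_2g$, expanding $m^b=(t+(m-t))^b$ gives
\begin{align}\label{periodic}
\sum_{m\in\Z}m^b2^{-jm}P(2^{-m}g)e^{-\theta2^{-m}g}=g^{-j}\sum_{i=0}^b\phi_i(t)t^i,
\end{align}
where
$$\phi_i(t)=\binom bi\sum_{m\in\Z}(m-t)^{b-i}2^{j(t-m)}P(2^{t-m})\exp(-\theta2^{t-m}).$$
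This series converges locally uniformly for $|\mathrm{Im}\,t|<\pi/(2\log2)$.
So $\phi_i$ is real analytic of period $1$, and \eqref{periodic} is $O((\log g)^bg^{-j})$.
For any fixed $m_0$, the terms of \eqref{periodic} with $m<m_0$ have a sum that is exponentially small in $g$.

\begin{theo}\label{asymptotic}
There are real analytic functions $\Phi_{j,i}$ $(0\leq i<j)$ of period $1$, with $\Phi_{1,0}=\Phi$, such that for every $d\geq1$,
$$\frac{D_g}{2^g}=\sum_{j=1}^d\sum_{i=0}^{j-1}\Phi_{j,i}(\log_2g)\frac{(\log_2g)^i}{g^j}+O\left(\frac{(\log g)^d}{g^{d+1}}\right)\quad\text{as }g\to\infty.$$
\end{theo}
\begin{proof}
By Lemma \ref{upper} and \eqref{periodic}, the terms of \eqref{sum} with $K>d$ contribute $O(g^{-d-1})$ to $D_g/2^g$.
Finitely many pairs $(K,I)$ remain.
Fix one, and put $\theta=2^{-n_1}$ and $L=d+1-K$, so that $1\leq L\leq d$.

On a small polydisk around the origin, we have $\mathrm{Re}\,\sigma\geq3\theta/4$.
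There, the derivatives of order $L$ of $\omega e^{-x\sigma}$ with respect to $(\ve,\eta)$ are $O((1+x)^Le^{-3\theta x/4})$, uniformly for $x\geq0$.
Taylor's theorem gives
$$\omega(\ve,\eta)e^{-x\sigma(\ve,\eta)}=e^{-\theta x}\sum_{a+b<L}P_{a,b}(x)\ve^a\eta^b+O(\eta^Le^{-\theta x/2})$$
for $x\geq0$ and small $0\leq\ve\leq\eta$.
The $P_{a,b}$ are real polynomials independent of $d$, and $P_{0,0}=R_{K,I}(\hf)$.

Choose $m_0$ so that this expansion and Lemma \ref{pole} apply for $m\geq m_0$.
By Lemma \ref{upper}, the terms with $m<m_0$ are exponentially small in $g$.
So is the sum of the error terms in Lemma \ref{pole}.
Take $x=2^{-m}g$.
The Taylor remainders contribute
$$O\Bigl(\sum_{m\geq m_0}m^L2^{-(d+1)m}e^{-\theta2^{-m-1}g}\Bigr)=O\left((\log g)^dg^{-d-1}\right).$$
Up to an exponentially small error, the term indexed by $(a,b)$ contributes \eqref{periodic} with $P=P_{a,b}$ and $j=K+a+b$.
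Here $b<j\leq d$.
Adding these contributions gives the expansion, with functions $\Phi_{j,i}$ independent of $d$.

The value $j=1$ occurs only for $K=1$ and $a=b=0$.
The only string in $\cP$ with $K=1$ is $(\frac13)$.
For it, we have $I=[\frac13,\frac23]$, $n_1=4$ and $R_{1,I}=(1-z)z^3$.
Thus $\theta=P_{0,0}=2^{-4}$, and
$$\Phi_{1,0}(t)=\sum_{m\in\Z}2^{t-m-4}\exp(-2^{t-m-4})=\Phi(t).$$
This completes the proof.
\end{proof}

The $k$-th Fourier coefficient of $\Phi$ is
\begin{align}\label{Fourier}
\int_\R2^t\exp(-2^t)e^{-2\pi ikt}\,dt=\frac1{\log2}\,\Gamma\left(1-\frac{2\pi ik}{\log2}\right)\neq0.
\end{align}
So $\Phi$ is non-constant with mean $1/\log2$.
The formula $|\Gamma(1+iy)|^2=\pi y/\sinh(\pi y)$ gives $|\Phi(t)\log2-1|<10^{-5}$.

\begin{coro}\label{consequences}
The following statements hold.
\begin{enumerate}[(i)]
\item The limit points of $gD_g/2^g$ form the interval $\Phi(\R)$, which has positive length.
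\item We have $N_{g+1}/N_g=2+4\Psi(\log_2g)g^{-2}+O(g^{-3}\log g)$. In particular, $N_{g+1}>2N_g$ for all large $g$.
\item The sequence $N_g$ satisfies no nontrivial linear recurrence whose coefficients are polynomials in $g$.
\end{enumerate}
\end{coro}
\begin{proof}
(i) This follows from Theorem \ref{asymptotic} and \eqref{Fourier}, since $\log_2g$ tends to infinity with increments tending to $0$.

(ii) Put $d_g=D_g/2^g=O(1/g)$.
Then
$$\frac{N_{g+1}}{N_g}=2+\frac{4(d_g-d_{g+1})}{1-2d_g}.$$
Apply Theorem \ref{asymptotic} with $d=3$, so that the error is $o(g^{-3})$, and regard the main terms as functions of a real variable $g$.
The first term $\Phi(\log_2g)/g=\sum_m2^{-m}\exp(-2^{-m}g)$ has derivative $-\Psi(\log_2g)/g^2$ and second derivative $O(g^{-3})$.
The other terms have derivative $O(g^{-3}\log g)$.
Hence $d_g-d_{g+1}=\Psi(\log_2g)g^{-2}+O(g^{-3}\log g)$, which proves (ii).

(iii) Suppose that such a recurrence exists.
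Then $E(z)=\sum gD_gz^g$ satisfies a nontrivial linear differential equation over $\Q(z)$.
It has integer coefficients and radius of convergence $\hf$, so it is a $G$-function.
By the theorem of Andr\'e, Chudnovsky and Katz, the minimal differential equation of a $G$-function has only regular singular points, with rational exponents (see \cite{Lepetit} and \cite[\S2.1.1]{BK}).
Put $u=1-2z$.
For small $u>0$, the function $uE$ is therefore a finite sum of terms $u^\alpha(\log u)^kf(u)$, with $\alpha\in\Q$, $k\in\Z_{\geq0}$ and $f$ holomorphic at $0$.
Such a function converges as $u\downarrow0$ if it is bounded.

On the other hand, put $z=\hf e^{-\tau}$, so that $u\sim\tau$ as $\tau\downarrow0$.
By Theorem \ref{asymptotic},
\begin{align*}
\tau E(z)&=\tau\sum_{g\geq1}\Phi(\log_2g)e^{-\tau g}+o(1)\\
&=\int_0^\infty\Phi\bigl(\log_2x+\log_2(1/\tau)\bigr)e^{-x}\,dx+o(1).
\end{align*}
The integral is a continuous periodic function of $\log_2(1/\tau)$.
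By \eqref{Fourier}, its $k$-th Fourier coefficient is $|\Gamma(1+2\pi ik/\log2)|^2/\log2\neq0$.
So $uE$ is bounded and does not converge, a contradiction.
\end{proof}

Table \ref{values} records the first values given by Theorem \ref{exact}.
They agree with those found by computer in \cite{Shimada26} and \cite{Muller26}.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrrrrrr}
$g$&3&4&5&6&7&8&9&10&11\\\hline
splitting strings of weight $g$&1&1&3&5&10&19&36&67&129\\
$D_g$&1&2&5&10&20&39&75&142&271\\
$N_g$&3&6&11&22&44&89&181&370&753
\end{tabular}
\caption{The values of $N_g$ obtained by counting strings.}
\label{values}
\end{table}

\end{document}
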